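# Skeleta of tame Galois covers from a genus count and leading coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helminck showed how to reconstruct the Berkovich skeleton of a curve from a cyclic or solvable Galois cover of degree prime to the residue characteristic. We give a short proof. Semistability of the cover follows from one comparison of Riemann–Hurwitz formulas. The components are then glued by matching leading coefficients of Lagrange resolvents. The argument uses only textbook facts about curves, and it does not need the group to be solvable.

## 1. Introduction

Let $C\to D$ be a Galois cover of curves over a complete discretely valued field, with group $G$ of order prime to the residue characteristic $p$. Suppose a semistable model of $D$ is given.

The main result of Helminck's thesis [H1, Algorithms 7.1.1, 8.5.1, 8.5.2] reconstructs the skeleton of $C$ from two kinds of data. The *covering data* count the vertices and edges above each vertex and edge, and are found for every $G$. The *twisting data* say how these are joined. They are found for cyclic $G$, and by iteration for solvable $G$. Taking quotients then gives the skeleton of every curve of genus three when $p\ne2,3$.

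### Previous work

The proof in [H1] quotes the theorem of Liu and Lorenzini [LL, Theorem 2.3] that a suitable normalization is semistable. It then uses purity of the branch locus, the two-dimensional Abhyankar lemma, intersection theory on regular models, and a gluing cocycle at each step of a tower. Cyclic covers of the line, where no twisting occurs, are treated in [BW] and [BH].

The most general reconstruction results I know are in Helminck's later papers. In [H2] he gives a short proof of a generalization of the Liu–Lorenzini theorem. It rests on a Newton–Puiseux theorem describing the tame extensions of the two-dimensional complete local rings of a model. In [H2] and [H3] he recovers the gluing, without solvability, from compatible multivariate power series expansions. Gluing data are classified analytically in [ABBR] and [H4], and combinatorially for abelian groups in [LUZ].

### What is new

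The contribution is a simpler proof, together with a simpler gluing rule.

1. **Semistability is proved by a count.** The Riemann–Hurwitz formulas on the two fibres show that a sum of nonnegative integers is zero. The vanishing of its terms says that the special fibre is nodal (Proposition 3).
2. **Gluing is read from leading coefficients.** Choose an eigenfunction with eigenvalue different from $1$ for each $\sigma\ne1$ in $G$. Two branches are glued exactly when these functions have the same leading coefficients on both (Theorem 2). This one rule covers cyclic, solvable and nonsolvable groups. To my knowledge it is new.

No result of [H1]–[H4] or [LL] is used. We also use no purity theorem, no two-dimensional Abhyankar or Newton–Puiseux theorem, no analytic geometry, and no models of intermediate curves. The proof consists of Lemma 1 and §4. Sections 5 and 6 deduce the explicit formulas and algorithms of [H1].

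Several ideas have antecedents. Comparing genera to control the singularities of a cover is classical; see Kato's local Riemann–Hurwitz formula [Ka] and its use in [Sa]. Lemma 1 is the algebraic form of the usual description of units on an annulus [BPR]. Matching values at nodes, for cyclic covers of prime degree, is the idea of [H1, §8.4].

The methods of [H2] and [H3] also handle some covers with $p\mid |G|$, and they avoid forming a Galois closure. We do neither, and we make no claim about running time.

## 2. Skeleta and functions at a node

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p\geq0$. Conditions $p\nmid n$ are void if $p=0$. The field $K$ may have any characteristic. Curves over $K$ are smooth, projective and geometrically connected.

A *model* of a curve $D$ is a normal, flat, projective $R$-scheme $\mathcal D$ with generic fibre $D$. It is *semistable* if its special fibre is reduced and has only nodes as singularities. It is *strongly semistable* if, in addition, the components of the special fibre are smooth.

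Besides Riemann–Hurwitz, going-down, and the ramification theory of discrete valuations [Se, Ch. I], we use the following standard facts.

* **(F1)** The two fibres of a model have the same Euler characteristic $\chi(\mathcal O)$.
* **(F2)** Let $Y/k$ be a reduced projective curve with normalization $\tilde Y$. Let $\nu_y$ be the number of branches at $y$, and $\delta_y$ the colength of $\mathcal O_{Y,y}$ in its normalization. Then $\chi(\mathcal O_{\tilde Y})=\chi(\mathcal O_Y)+\sum\delta_y$ and $\delta_y\ge\nu_y-1$. The point $y$ is smooth if and only if $\delta_y=0$. It is a node if and only if $(\nu_y,\delta_y)=(2,1)$ [Liu, §7.5].
* **(F3)** At a node of a semistable model, the completed local ring is the domain $R[[U,U']]/(UU'-\pi^\ell)$ for a unique $\ell\ge1$, called the *length*. Blowing up repeatedly replaces each node by a chain of $\ell-1$ projective lines and gives a regular semistable model [Liu, §10.3].

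Let $\mathcal D$ be strongly semistable and put $F=K(D)$. The *skeleton* $\Sigma(\mathcal D)$ has a vertex for each component of the special fibre. We identify the vertex with the corresponding valuation $v$ of $F$, so that $v(\pi)=1$, and we write $D_v$ for the component.

A *half-edge* $e$ at $v$ is a node, viewed as a point of $D_v$. The same node viewed on its other component is $\bar e$. The pair $\{e,\bar e\}$ is an edge, whose length $\ell(e)$ is that of the node.

We keep the curves $D_v$ as part of the skeleton. The Berkovich skeleton of [H1] is obtained, up to subdivision, by retaining only their genera and pruning leaves of genus zero.

For $f\in F^*$, let $f_v\in k(D_v)^*$ be the residue of $\pi^{-v(f)}f$. In expansions at a point, "$+\cdots$" stands for terms of higher order.

**Lemma 1.** *Let $x$ be a node of length $\ell$, with half-edges $e$ at $v$ and $\bar e$ at $v'$. Put $A=\mathcal O_{\mathcal D,x}$.*

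*(a) There are $u_e,u_{\bar e}\in A$ with $u_eu_{\bar e}=\pi^\ell$ such that $t_e=u_e|_{D_v}$ and $t_{\bar e}=u_{\bar e}|_{D_{v'}}$ are uniformizers at $e$ and $\bar e$.*

*(b) If no zero or pole of $f\in F^*$ specializes to $x$, then $f=\varepsilon\,\pi^{v(f)}u_e^{\,s}$ with $\varepsilon\in A^*$ and $s\in\mathbb Z$. Hence, with $c=\varepsilon(x)$,*

$$
f_v=c\,t_e^{\,s}+\cdots,\qquad f_{v'}=c\,t_{\bar e}^{\,-s}+\cdots,\qquad v'(f)-v(f)=s\ell. \tag{1}
$$

*Proof.* (a) Take a uniformizer on each branch, extend it by zero on the other branch, and lift to $u,u'\in A$. The maximal ideal of $A$ is $(u,u',\pi)$, and $uu'=\pi^ja$ with $j\ge1$ and $a\in A$.

If $a$ is not a unit, write $a=\alpha u+\beta u'+\gamma\pi$ and replace $(u,u')$ by $(u-\pi^j\beta,\;u'-\pi^j\alpha)$. The new product is divisible by $\pi^{j+1}$. This process stops, since otherwise the limits would be nonzero elements of the domain $\hat A$ with product zero.

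So we may assume that $a$ is a unit, and absorb it into $u'$. The resulting surjection $R[[U,U']]/(UU'-\pi^j)\to\hat A$ of two-dimensional domains is an isomorphism. Thus $j=\ell$.

(b) Divide $f$ by $\pi^{v(f)}$, and then put $b=v'(f)$. On $\operatorname{Spec}A$ the divisors of $f$ and $u_e$ are $bD_{v'}$ and $\ell D_{v'}$. Since $A$ is normal, $f^\ell u_e^{-b}$ is a unit. Restricting it to $D_v$ gives $b=s\ell$, where $s=\operatorname{ord}_ef_v$. Hence $fu_e^{-s}$ has trivial divisor and is a unit. Substituting $u_e=\pi^\ell/u_{\bar e}$ gives (1). ∎

We fix a pair $(u_e,u_{\bar e})$ at each node of $\mathcal D$.

## 3. The theorem

Let $\phi:C\to D$ be a Galois cover with group $G$, where $p\nmid|G|$, and put $L=K(C)$. By Hensel's lemma, $K$ contains the $|G|$-th roots of unity, and they remain distinct in $k$.

Call $z_1,\dots,z_r\in L^*$ a *resolvent family* if for every $\sigma\neq1$ in $G$ there are an index $i$ and a $|G|$-th root of unity $\zeta\ne1$ with $\sigma z_i=\zeta z_i$.

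Given such a family, call a strongly semistable model $\mathcal D$ *adapted* if the following hold.

* **(A1)** The branch points of $\phi$ are $K$-rational and specialize to distinct smooth points.
* **(A2)** Every vertex $v$ is unramified in $L$: the ramification indices are $1$ and the residue extensions are separable.
* **(A3)** If $Q$ is a zero or pole of some $z_i$, then $\phi(Q)$ does not specialize to a node.

Conditions (A1) and (A2) are what [H1] calls *disjointly branched*.

The following objects are defined without any model of $C$. For each extension $w$ of a vertex $v$ to $L$, let $C_w$ be the smooth projective $k$-curve whose function field is the residue field of $w$. By (A2), the map $C_w\to D_v$ is Galois, and its group is the stabilizer $G_w$. For $z\in L^*$, let $z_w$ be the residue of $\pi^{-w(z)}z$.

For a half-edge $e$ at $v$, let $\mathcal H(e)$ be the set of points of $\bigsqcup_{w|v}C_w$ above $e$. Let $h\in\mathcal H(e)$ lie on $C_w$ and have ramification index $m_h$. A *frame* at $h$ is a uniformizer $t$ at $h$, taken modulo $t^2$, such that

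$$t_e=t^{m_h}+\cdots.$$

Its *label* is the vector $(c_1,\dots,c_r)\in(k^*)^r$ of leading coefficients in the expansions

$$(z_i)_w=c_i\,t^{s_i}+\cdots.$$

Let $\Lambda(h)$ be the set of labels of the frames at $h$.

**Theorem 2.** *Let $\mathcal D$ be adapted, and let $\mathcal C$ be its normalization in $L$.*

*(a) The model $\mathcal C$ is strongly semistable. Its components are the curves $C_w$, and its half-edges are the elements of the sets $\mathcal H(e)$. Moreover $\Sigma(\mathcal C)/G=\Sigma(\mathcal D)$.*

*(b) For $h\in\mathcal H(e)$ we have $\ell(h)=\ell(e)/m_h$.*

*(c) The opposite half-edge $\bar h$ is the unique element of $\mathcal H(\bar e)$ that shares a label with $h$. In fact $\Lambda(\bar h)=\Lambda(h)$.*

*(d) Resolvent families always exist. For any such family, any semistable model of $D$ can be made adapted by finite extensions of $K$ and blow-ups.*

The reconstruction is therefore as follows. Choose resolvents and an adapted model as in §4.3. Extend the finitely many valuations $v$ to $L$. Then join the points that share a label.

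## 4. Proof of the theorem

### 4.1. The genus count

This step does not need the cover to be Galois.

**Proposition 3.** *Let $\phi:C\to D$ be a finite, separable, tamely ramified cover of curves. Let $S$ be its branch locus and $T=\phi^{-1}(S)\subset C(\bar K)$. Let $\mathcal D$ be a strongly semistable model satisfying (A1) and (A2), and let $\mathcal C$ be its normalization in $K(C)$.*

*(i) The model $\mathcal C$ is strongly semistable. Its nodes are exactly the points above nodes of $\mathcal D$. Each has one branch above each branch of its image.*

*(ii) Specialization maps $T$ bijectively onto the set of points above the specializations of $S$.*

*(iii) The maps $C_w\to D_v$ are unramified except above nodes and specializations of $S$.*

*Proof.* Let $d=\deg\phi$, and let $X$ and $Y$ be the special fibres of $\mathcal D$ and $\mathcal C$. Since $\phi$ is separable, $\mathcal C\to\mathcal D$ is finite. The components of $Y$ correspond to the valuations $w$. Since $\mathcal C$ is normal and every $w(\pi)$ equals $1$, the curve $Y$ is reduced. By (A2), the map of normalizations

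$$\tilde Y=\bigsqcup C_w\longrightarrow\tilde X=\bigsqcup D_v$$

is separable of degree $d$ over each component.

Let $B\subset\tilde X$ consist of the half-edges and the specializations of $S$. Let $B'\subset\tilde Y$ be its preimage. Write $\kappa=-2\chi(\mathcal O)$, which is $2g-2$ for a connected smooth curve. By (F1), (F2) and (A1),

$$
\kappa(D)+|S|=\kappa(\tilde X)+|B|,\qquad \kappa(C)=\kappa(\tilde Y)+2\sum_y\delta_y .
$$

Riemann–Hurwitz gives

$$
\kappa(C)+|T|=d\bigl(\kappa(D)+|S|\bigr),\qquad
\kappa(\tilde Y)+|B'|=d\bigl(\kappa(\tilde X)+|B|\bigr)+\rho .
$$

Here $\rho\ge0$ accounts for wild ramification and for ramification outside $B'$.

For a closed point $y\in Y$, let $\tau_y$ be the number of points of $T$ specializing to $y$. Let $b_y$ be the number of points of $B'$ above $y$. The four equations combine to give

$$
\rho+\sum_{y}\bigl(2\delta_y+\tau_y-b_y\bigr)=0. \tag{2}
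$$

Every summand is nonnegative, by the following three cases.

* *The point $y$ lies above a node.* By going-down, $y$ lies on a component above each of the two components through that node. So $\nu_y\ge2$. Also $\tau_y=0$ and $b_y=\nu_y$. The summand is
$$2(\delta_y-\nu_y+1)+(\nu_y-2).$$
* *The point $y$ lies above the specialization of some $P\in S$.* By going-down, some point above $P$ specializes to $y$. So $\tau_y\ge1$. Also $b_y=\nu_y$. The summand is
$$\delta_y+(\delta_y-\nu_y+1)+(\tau_y-1).$$
* *Otherwise* the summand is $2\delta_y$.

By (2), all these nonnegative terms vanish, and so does $\rho$. In the first case $(\nu_y,\delta_y)=(2,1)$, so $y$ is a node joining two distinct components. In the other cases $y$ is smooth, and in the second case $\tau_y=1$. This proves (i) and (ii), and $\rho=0$ gives (iii). ∎

A Galois cover with $p\nmid|G|$ is tamely ramified, so Proposition 3 applies to it. The group $G$ is transitive on the extensions of $v$, and $G_w$ is transitive on the fibres of $C_w\to D_v$. This proves Theorem 2(a).

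### 4.2. Lengths and gluing

**Lengths.** Let $h\in\mathcal H(e)$ belong to the node $y$ of $\mathcal C$, and put $m=m_h$. By Proposition 3, $\bar h\in\mathcal H(\bar e)$. Choose $u_h,u_{\bar h}$ at $y$ by Lemma 1(a).

The function $u_e$ divides a power of $\pi$ in $\mathcal O_{\mathcal C,y}$, so Lemma 1(b) applies to it. Its valuations on the two components through $y$ are $0$ and $\ell(e)$, and its reduction has order $m$ at $h$. Therefore, for some unit $\varepsilon$,

$$
\ell(e)=m\,\ell(h),\qquad u_e=\varepsilon\,u_h^{\,m},\qquad u_{\bar e}=\varepsilon^{-1}u_{\bar h}^{\,m}. \tag{3}
$$

This proves (b).

**Opposite half-edges have the same labels.** Let $t$ be a frame at $h$. Replace $(u_h,u_{\bar h})$ by $(\gamma u_h,\gamma^{-1}u_{\bar h})$, with $\gamma\in R^*$ chosen so that $t_h\equiv t$ modulo $t^2$. Then $\varepsilon(y)=1$ in (3), so $t_{\bar h}$ is a frame at $\bar h$.

By (A3), Lemma 1(b) applies to each $z_i$ at $y$. Equation (1) then says that $t_h$ and $t_{\bar h}$ have the same label. Hence $\Lambda(h)\subset\Lambda(\bar h)$, and equality follows by symmetry.

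**Distinct frames above $e$ have distinct labels.** The index $m_h$ divides $|G|$ and so is prime to $p$. There are therefore exactly $m_h$ frames at $h$. The total number of frames above $e$ is $\sum_{h\in\mathcal H(e)}m_h=|G|$.

The group $G$ permutes these frames, through the isomorphisms $k(C_w)\to k(C_{\sigma w})$ given by $z_w\mapsto(\sigma z)_{\sigma w}$. Write $\operatorname{lc}_t(z)$ for the leading coefficient of the reduction of $z$ in the frame $t$. Then $\operatorname{lc}_{\sigma t}(\sigma z)=\operatorname{lc}_t(z)$.

For $\sigma\ne1$, choose $i$ with $\sigma z_i=\zeta z_i$ and $\zeta\neq1$. Then

$$
\operatorname{lc}_t(z_i)=\zeta\cdot\operatorname{lc}_{\sigma t}(z_i).
$$

So $t$ and $\sigma t$ have different labels, for every frame $t$. In particular $G$ acts freely on the $|G|$ frames, hence transitively, and all their labels are distinct.

Applied to $\bar e$, this shows that the sets $\Lambda(h')$ with $h'\in\mathcal H(\bar e)$ are pairwise disjoint. This proves (c).

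### 4.3. Resolvents and adapted models

Let $\theta$ generate $L/F$, and let $\sigma\in G$ have order $n>1$. For $\zeta\in\mu_n$, form the Lagrange resolvent

$$\theta_\zeta=\sum_{j=0}^{n-1}\zeta^{-j}\sigma^j\theta .$$

Then $\sigma\theta_\zeta=\zeta\theta_\zeta$ and $\sum_\zeta\theta_\zeta=n\theta$. Since $\sigma\theta\ne\theta$, some $\theta_\zeta$ with $\zeta\ne1$ is nonzero. One such function for each $\sigma\neq 1$ gives a resolvent family.

The model is prepared in the usual way. Extend $K$ so that the branch points, and the images of the zeros and poles of the $z_i$, are rational. If some component crosses itself, take the extension to be ramified, so that all lengths are at least $2$. Resolve the nodes by (F3). The model is now regular and strongly semistable, so rational points specialize to smooth points [Liu, Corollary 9.1.32].

Suppose two branch points $P,Q$ specialize to the same point, with maximal ideal $(\pi,t)$. Blowing up this point keeps the model regular and strongly semistable. It replaces $t$ by $t/\pi$, and so lowers the valuation of $t(P)-t(Q)$ by one. After finitely many such steps, (A1) and (A3) hold.

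Finally pass to $K'=K(\pi^{1/N})$, where $N=|G|$. This leaves the special fibre unchanged, so (A1) and (A3) persist. Let $w$ be an extension of a vertex to $LK'$, scaled so that $w(\pi)=1$. Ramification indices in $L/F$ divide $N$, so $w(z_i)\in\frac1N\mathbb Z$. Thus each $z_i$ is a constant of $K'$ times a $w$-unit.

Any $\sigma\ne1$ fixing $w$ multiplies one of these units by a root of unity $\zeta\ne1$, and so acts nontrivially on the residue field. The inertia group of $w$ is therefore trivial, which is (A2). This completes the proof of Theorem 2. ∎

Lengths are measured over the extended field. To express them in the original normalization, divide by the ramification index of the extension.

## 5. Cyclic and solvable covers

For solvable $G$, extending the valuations amounts to extracting roots. For cyclic $G$, the whole skeleton has a closed form.

### 5.1. Cyclic covers

Let $L=F(z)$ have degree $n$ over $F$, where $z^n=f\in F$ and $p\nmid n$. The function $z$ alone is a resolvent family. Let $\mathcal D$ be adapted.

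For a vertex $v$, let $n_v$ be the largest divisor of $n$ such that $f_v$ is an $n_v$-th power in $k(D_v)$. For a half-edge $e$ at $v$, write

$$f_v=c_e\,t_e^{\,s_e}+\cdots,\qquad n_e=\gcd(n,s_e).$$

Then $n_v\mid n_e$. By (1), $c_{\bar e}=c_e$ and $s_{\bar e}=-s_e$.

**Corollary 4.** *The skeleton $\Sigma(\mathcal C)$ is as follows.*

*(a) The vertices above $v$ are the $n_v$ solutions $\psi\in k(D_v)$ of $\psi^{n_v}=f_v$. The curve at $\psi$ is the smooth cover of $D_v$ defined by $Z^{n/n_v}=\psi$.*

*(b) The edges above $\{e,\bar e\}$ are the $n_e$ solutions $\alpha\in k$ of $\alpha^{n_e}=c_e$. Each has length $\ell(e)n_e/n$.*

*(c) The end of the edge $\alpha$ above $v$ is the vertex $\psi$ whose leading coefficient with respect to $t_e$ is $\alpha^{n_e/n_v}$.*

*(d) If $\operatorname{div}f=\sum a_PP$ with all $P$ rational, then the slopes $s_e$ are determined by the Laplace equations*

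$$
s_e=\frac{v'(f)-v(f)}{\ell(e)},\qquad
\sum_{e\text{ at }v}s_e=-\sum_{P\text{ specializing to }D_v}a_P ,
$$

*where $v'$ is the vertex of $\bar e$.*

The counts in (a) and (b) are the covering data of [H1, Propositions 7.2.1, 7.2.2]. Part (c) gives the twisting data of [H1, §8.4], here for every $n$.

*Proof.* (a) By (A2), $n\mid v(f)$. Scaling $z$ by a power of $\pi$ changes no reduction, so assume $v(f)=0$. By Hensel's lemma, each $\psi$ lifts to an $n_v$-th root $\hat\psi$ of $f$ in the completion $\hat F_v$. Then

$$Z^n-f=\prod_\psi\bigl(Z^{n/n_v}-\hat\psi\bigr).$$

Each factor has separable reduction. The reduction is also irreducible. Otherwise, by Kummer theory, $\psi$ would be a $q$-th power for a prime $q\mid n/n_v$, contrary to the choice of $n_v$.

So the factors correspond to the extensions $w$ of $v$. The residue field of $w$ is generated by $z_w$, with $z_w^{n/n_v}=\psi$. Explicitly, for $a_j\in\hat F_v$,

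$$
w\Bigl(\sum_{0\le j<n/n_v}a_jz^j\Bigr)=\min_j v(a_j), \tag{4}
$$

and residues are computed coefficient by coefficient.

(b) At a point $h$ above $e$, the Kummer cover in (a) has ramification index $m=n/n_e$. So there are $n_e$ such points. Since $z_w^n=f_v$, every label $\lambda$ satisfies $\lambda^n=c_e$.

Changing the frame at $h$ multiplies $\lambda$ by an $m$-th root of unity, and the $m$ labels of $h$ are distinct by §4.2. Hence $\Lambda(h)=\lambda\mu_m$. This coset is determined by $\alpha=\lambda^m$, which satisfies $\alpha^{n_e}=c_e$. Distinct points above $e$ give distinct $\alpha$. Theorem 2 pairs the points above $e$ and $\bar e$ that have the same $\alpha$, and gives the length.

(c) The function $\psi=z_w^{n/n_v}$ has leading coefficient $\lambda^{n/n_v}=\alpha^{n_e/n_v}$ in the frame $t$. Since $t_e=t^m+\cdots$, it has the same leading coefficient with respect to $t_e$.

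(d) The first equation is part of (1). Let $x\in D_v$ be a smooth point of the special fibre, with maximal ideal $(\pi,t)$ in $\mathcal D$. The closure of a rational point $P$ specializing to $x$ is cut out there by $t-t(P)$. So $f$ is a unit at $x$ times $\pi^{v(f)}\prod(t-t(P))^{a_P}$, the product being over these $P$.

Thus $\operatorname{ord}_xf_v=\sum a_P$, and the second equation says that $\operatorname{div}f_v$ has degree zero. By the maximum principle on a connected graph, the equations determine $v\mapsto v(f)$ up to a constant. They therefore determine the slopes. ∎

*Example* (compare [H1, §8.3]). Let $p\ne2$, let $D$ be the curve $y^2=x(x-\pi)(x+1)$, and take the cover $z^2=f=1+x$. Put $x'=\pi/x$ and $\eta=y/x$, so that $\eta^2=(1+x)(1-x')$. The components $x'=0$ and $x=0$ meet at two nodes $\eta=\pm1$ of length one.

The reductions of $f$ on these components are $\eta^2$ and $1$. So the vertices upstairs are $\pm\eta$ and $\pm1$. Above the node $\eta=1$, rule (c) joins $\pm\eta$ to $\pm1$. Above $\eta=-1$, it joins $\pm\eta$ to $\mp1$. The skeleton of the cover is a cycle of length four.

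### 5.2. Solvable covers

If $G$ is solvable, Kummer theory gives a tower

$$F=F_0\subset\dots\subset F_r=L,\qquad F_i=F_{i-1}(z_i),\qquad z_i^{n_i}\in F_{i-1},\qquad n_i=[F_i:F_{i-1}].$$

The radicals $z_i$ form a resolvent family. Indeed, given $\sigma\ne1$, take the first $z_i$ that it moves. Then $\sigma$ fixes $F_{i-1}$, so $\sigma z_i/z_i$ is an $n_i$-th root of unity different from $1$.

The skeleton of $C$ is now obtained in three steps.

1. Make $\mathcal D$ adapted, as in §4.3.
2. Extend each vertex $v$ up the tower by the factorization in the proof of Corollary 4(a). That argument needs only a discrete valuation with uniformizer $\pi$ that is unramified in the next field. It produces every $w$ and equations for $C_w$. By (4), it also produces the reduction of any given function.
3. Compute the labels of the points above each half-edge. Join the points and assign lengths by Theorem 2.

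Each step is finite. In (4), a given nonzero function needs only finitely many terms of the Hensel lifts. As in [H1], the procedure is an algorithm relative to the basic operations with valuations, polynomials and function fields of curves over $K$ and $k$. This proves the reconstruction theorem of [H1] for all solvable groups.

## 6. Covering data and non-Galois covers

We finish with the formulas that [H1] proves for arbitrary $G$, and with the passage to quotients. Keep the setting of Theorem 2. Write $m_e$ for the common value of $m_h$ on $\mathcal H(e)$. Write $m_P$ for the ramification index of $\phi$ above a branch point $P$.

**Corollary 5.**

*(a) There are $|G|/|G_w|$ vertices above $v$ and $|G|/m_e$ edges above $\{e,\bar e\}$. Each of these edges has cyclic stabilizer of order $m_e$. A ramification point of $\phi$ has the same stabilizer as its specialization. Moreover*

$$
2g(C_w)-2=|G_w|\Bigl(2g(D_v)-2+\sum_{e\text{ at }v}\bigl(1-\tfrac1{m_e}\bigr)+\sum_{P}\bigl(1-\tfrac1{m_P}\bigr)\Bigr),
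$$

*where $P$ runs over the branch points specializing to $D_v$.*

*(b) If $g(D_v)=0$, then $G_w$ is generated by the stabilizers of the half-edges at $w$ and of the ramification points specializing to $C_w$.*

*(c) For $0<i<\ell(e)$, let $v_i$ be the valuation of the $i$-th line in the chain resolving the node of $e$. Its inertia groups in $G$ have order $m_e/\gcd(i,m_e)$.*

*(d) For a subgroup $H\subset G$, the normalization of $\mathcal D$ in $L^H$ is a strongly semistable model of $C/H$, with graph $\Sigma(\mathcal C)/H$. The image of $w$ carries the curve $C_w/H_w$, and the image of $h$ has length $|H_h|\,\ell(h)$.*

Parts (b) and (c) are [H1, Theorems 5.4.1 and 5.5.1], on which its algorithm for the covering data rests.

*Proof.* (a) A node of $\mathcal C$ has a unique branch $h$ above $e$. Its stabilizer is therefore the inertia group of $h$ in the tame Galois cover $C_w\to D_v$, which is cyclic of order $m_e$. The bijection in Proposition 3(ii) is $G$-equivariant, so it preserves stabilizers. The counts follow from transitivity. The genus formula follows from Riemann–Hurwitz and Proposition 3(iii).

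(b) Let $I\subset G_w$ be the subgroup generated by these stabilizers. By Proposition 3(iii), the cover $C_w/I\to D_v\cong\mathbb P^1$ is unramified. It is connected, so it has degree one.

(c) Put $m=m_e$ and $q=\gcd(i,m)$. The valuation $v_i$ is centred at the node, with $v_i(\pi)=1$ and $v_i(u_e)=i$. Its residue field is $k(\xi)$, where $\xi$ is the residue of $u_e/\pi^i$.

An extension $w_i$ to $L$ is centred at a node $y$ of $\mathcal C$, and its decomposition group fixes $y$. By (a), the product of its ramification index and residue degree is at most $m$.

Use (3) at $y$, rescaled so that $\varepsilon(y)=1$. Then $w_i(u_h)=i/m$, so the ramification index is at least $m/q$. The residue of $u_h^{m/q}/\pi^{i/q}$ is a $q$-th root of $\xi$, so the residue degree is at least $q$. Both bounds are therefore equalities. Since $p\nmid q$, the residue extension is separable, and the inertia group has order $m/q$.

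(d) Proposition 3 applies to $C/H\to D$. So the normalization $\mathcal C_H$ is strongly semistable, and its nodes are exactly the points above nodes of $\mathcal D$. The fibres of $\mathcal C\to\mathcal C_H$ are $H$-orbits, since a Galois group is transitive on the primes above a given prime. This gives the graph.

By (A2), the residue field of $w|_{L^H}$ is $k(C_w)^{H_w}$. The image of $h$ has ramification index $m_h/|H_h|$ over $D_v$. The proof of (3) did not use the Galois hypothesis, so it gives the length $\ell(e)|H_h|/m_h$. ∎

After a finite extension of $K$, every separable cover of $D$ is a quotient $C/H$ of its geometric Galois closure. Its skeleton is therefore determined whenever the group of that closure has order prime to $p$.

In particular, let $p\ne2,3$, as in [H1, Ch. 10]. After a finite extension, a curve of genus three is either hyperelliptic or a plane quartic with a rational point. It thus has a map of degree at most three to $\mathbb P^1$, whose Galois closure has group contained in $S_3$. Section 5.2 and Corollary 5(d) compute its skeleton. The same argument, with $S_4$, applies to every curve of geometric gonality at most four, and so to every curve of genus at most six.
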